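\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\I}{\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\D}{\mathrm D}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\tr}{tr}

\title{Capacity Modification in Large Markets with Couples:\\
A Bounded Number of Positions Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many hospital positions must be added to a large random market with couples before it has a stable matching. Couples may form any share of the applicants, including all of them. Preference lists have bounded length, and applicants belong to finitely many types that may rank their options in any order. For generic market compositions, the total number of added positions is bounded in probability as the market grows, and no hospital needs more than one. The same holds for the number of transfers when total capacity must be preserved. This order is best possible. Without genericity, the expected total modification is $O(\sqrt N\log N)$ for $N$ applicants, and under a master list it is $O((N\log N)^{2/3})$. The proofs rest on an exact counting formula and do not require rejection chains to die out.
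\end{abstract}

\section{Introduction}

A market with couples may have no stable matching \citep{roth}, and recognizing the markets that have one is NP-complete \citep{ronn}. Clearinghouses nevertheless accommodate couples with little difficulty \citep{rp}. Two theories address this contrast.

The first adjusts capacities. \citet{nv} restore stability in every market by changing each capacity by at most two, but a constant fraction of all hospitals may have to be changed. The second considers large random markets. There a stable matching exists with high probability if couples are a vanishing share of the applicants \citep{kpr,abh}, and this conclusion fails when the share is constant \citep{abh}.

The experiments of \citet{wxb} point to a phenomenon that neither theory explains. Of their 96,000 markets, 12,830 have no stable matching. One extra position in the whole market repairs 96.4\% of these, and three always suffice, although the share of doctors in couples ranges up to 100\%. We ask whether the repair remains small as the market grows.

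Our first contribution shows that it does not grow at all. In a random market with bounded lists and a generic composition, the minimum number of added positions is bounded in probability, whatever the share of couples. Each hospital gains at most one position. Alternatively, a bounded number of positions can be moved between hospitals. The result includes markets in which one displaced doctor displaces more than one other on average, so that a local disturbance spreads without limit.

Our second contribution is a sublinear bound for every composition. It allows arbitrary capacities and unequal popularity, and it extends to a common master list.

Our third contribution is the method. We give an exact integral formula for the moments of the number of solutions to the stability equations. It uses only that each hospital considers its applicants in a fixed order, and so it is indifferent to complementarities among the doctors. Table~\ref{tab:map} compares the results with earlier ones.

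\begin{table}[ht]
\centering\small
\caption{Total capacity modification in markets with $N$ applicants}
\label{tab:map}
\begin{tabular}{@{}llll@{}}
\toprule
Market & Couples & Total modification & Source\\
\midrule
Worst case & Any share & Can be linear in $N$ & \citet{wxb}\\
Random, excess positions & $O(N^{1-\varepsilon})$ & Zero with high probability & \citet{abh}\\
Random & Constant share & Can be nonzero with constant probability & \citet{abh}\\
\midrule
Random, generic & Any share & \textbf{Bounded in probability} & Theorem~\ref{thm:main}\\
Random & Any share & $O(\sqrt N\log N)$ & Theorem~\ref{thm:general}\\
Random, master list & Any share & $O((N\log N)^{2/3})$ & Corollary~\ref{cor:master}\\
\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:model} defines the random markets. Section~\ref{sec:results} states the results. Section~\ref{sec:count} develops the counting formula, on which the proofs in the appendix are built.

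\section{Related work}
\label{sec:related}

The closest work concerns large random markets. \citet{kpr} prove existence with high probability for short lists and a number of couples growing more slowly than $\sqrt N$. \citet{abh} allow $N^{1-\varepsilon}$ couples and long lists, given an excess of positions. Both arguments control the rejection chains that couples start. They allow arbitrary hospital priorities, which we do not, so the models are not nested. \citet{ah} and \citet{ckk} obtain existence with general complementarities in continuum economies. In our markets the number of hospitals grows and a typical hospital stays small. We know of no published sublinear bound on the total modification in this regime when couples are an arbitrary constant share.

In the worst case, \citet{cmmt} reduce the individual bound of \citet{nv} to one for sub-responsive and sub-complete couples. \citet{wxb} show that additions alone suffice in that domain and that one addition per couple can be necessary. We use their policies of unit expansion and balanced modification. \citet{csaji} proves that near feasible stable matchings are PPAD-hard to compute.

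Several of our tools are adapted from elsewhere. Cutoffs are used as in \citet{al}, and the stability equations follow the fixed point approach of \citet{adachi} and \citet{fleiner}. Our limit equation is a version with couples of the Poisson model of \citet{arnosti}. Counting stable matchings by integrals goes back to Knuth and \citet{pittel}, with a different formula. The comparison of two copies of a random Boolean network is due to \citet{dp}; \citet{mtbd} study the fixed points of such networks, and \citet{clr} analyze subcritical message passing. We use a variant of small subgraph conditioning \citep{rw,janson}. Combining a weak second moment bound with concentration is an idea of \citet{frieze}.

\section{Random matching markets with couples}
\label{sec:model}

Each hospital $h$ has an integer capacity $q_h\ge1$. An \emph{applicant} is a single doctor or a couple. The \emph{type} of an applicant specifies a finite set of \emph{applications}, each belonging to one member and having a \emph{class} $\tau\in\{1,\dots,T\}$, and a strictly ordered list of \emph{options}. An option of a single doctor is one of her applications. An option of a couple consists of one application of each member. The list is arbitrary, and an application may occur in several options.

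Every application independently draws a hospital and a score from the law of its class. Scores have no atoms, and hospitals prefer higher scores. We call the outcome the \emph{raw market}. An applicant with two applications at the same hospital then repeats all of her draws until the hospitals are distinct. The result is the \emph{market} $\I$. Classes can represent regions, specialties, hospital quality, and applicant quality.

A matching gives each applicant at most one option and respects the capacities. A hospital \emph{can accommodate} a doctor if it already employs her, has a vacancy, or prefers her to one of its doctors. A matching is \emph{stable} if no applicant has a preferred option in which every member can be accommodated. Partners apply to distinct hospitals, so the four stability notions compared by \citet{wxb} coincide with this one.

Let $\Mod(\I)$ be the minimum of $\sum_h|q'_h-q_h|$ over the nonnegative integer vectors $q'$ under which a stable matching exists. Let $B_{\min}(\I)$ be the same minimum subject to $q'_h-q_h\in\{0,1\}$ for all $h$, or $\infty$ if there is no such vector.

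\paragraph{Compositions.}
A \emph{composition} describes a sequence of markets with $n\to\infty$ hospitals.
\begin{itemize}
\item The hospitals form finitely many groups. Group $g$ has $(\nu_g+o(1))n$ hospitals, where $\nu_g>0$. Its empirical capacity distribution converges to that of a positive integer random variable $\mathbf q_g$.
\item There are finitely many classes. Class $\tau$ draws a uniform hospital of group $g(\tau)$ and an independent score with continuous distribution function $F_\tau$.
\item There are finitely many types, and $(\lambda_\theta+o(1))n$ applicants have type $\theta$, where $\lambda_\theta>0$.
\end{itemize}

For an application $e$, let $x_e\in\{0,1\}$ indicate whether it is \emph{admitted}. An applicant takes the best option whose applications are all admitted. Let $y_e=1$ if $e$ would belong to that option were $x_e$ set to one, and let $y_e=0$ otherwise. Thus $y_e$ is a function of the bits $x_f$ of the applicant's \emph{other} applications. An input of a Boolean function is \emph{pivotal} if flipping it changes the value.

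Suppose that applications of class $\tau$ are admitted independently with probability $\alpha_\tau$. Define
\begin{align*}
V_\tau(\alpha)&=\sum_\theta\lambda_\theta\sum_{e\in\theta\text{ of class }\tau}\Pp(y_e=1),\\
\Pi_{\tau\sigma}(\alpha)&=\sum_\theta\lambda_\theta\sum_{e\in\theta\text{ of class }\tau}\ \sum_{f\in\theta\text{ of class }\sigma}\Pp(x_f\text{ is pivotal for }y_e).
\end{align*}
Conversely, a demand vector $v\in[0,\infty)^T$ induces the admission probabilities
\[
A_\tau(v)=\int\Pp\Bigl(\mathrm{Poisson}\Bigl(\sum_{\sigma:\,g(\sigma)=g(\tau)}\frac{v_\sigma(1-F_\sigma(t))}{\nu_{g(\tau)}}\Bigr)<\mathbf q_{g(\tau)}\Bigr)\,dF_\tau(t).
\]
Write $\D$ for the derivative and $\rho$ for the spectral radius, and put
\[
J(v)=\D V(A(v))\,\D A(v),\qquad K(v)=-\Pi(A(v))\,\D A(v).
\]
The nonnegative matrix $K$ counts the changes in demand caused by one change in demand. The matrix $J$ counts them with signs.

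\begin{definition}
A composition is \emph{regular} if $v=V(A(v))$ has a solution $v\in(0,\infty)^T$ at which $\det(I-J)\ne0$ and either $\rho(K)<1$, or $\rho(K)>1$ and $K$ is irreducible.
\end{definition}

The solution need not be unique or attracting.

\section{Existence results}
\label{sec:results}

\subsection{Unit expansion with a bounded budget}

\begin{theorem}
\label{thm:main}
Fix a regular composition. For every $\eta>0$ there is an integer $B$ such that
\[
\Pp\bigl(B_{\min}(\I)\le B\bigr)\ge1-\eta\qquad\text{for all sufficiently large }n.
\]
With the same probability, stability can instead be restored by at most $B$ transfers that preserve total capacity and change each capacity by at most one.
\end{theorem}

Appendix~\ref{app:main} contains the proof. Regularity places no limit on the share of couples, since it holds generically.

\begin{proposition}
\label{prop:generic}
\textup{(i)} Let $T=1$, and fix any mix of types in which some type has an option. If all $\lambda_\theta$ are multiplied by $z>0$, the composition is regular for all but countably many $z$.

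\textup{(ii)} Let $T$ be arbitrary, and fix any finite set of types that includes all single doctors who rank one or two applications. The composition is regular for Lebesgue-almost every vector $(\lambda_\theta)$.
\end{proposition}

The case $\rho(K)>1$ is not exotic.

\begin{example}
Take one group, one class, and unit capacities, so that $A(v)=(1-e^{-v})/v$. Let every applicant be a couple ranking $k$ disjoint pairs of applications. Then
\[
V(\alpha)=2\lambda\alpha\sum_{j=0}^{k-1}(1-\alpha^2)^j,\qquad
\Pi(\alpha)=2\lambda\sum_{j=0}^{k-1}\bigl[(1-\alpha^2)^j+2j\alpha^2(1-\alpha^2)^{j-1}\bigr].
\]
Choose $\lambda$ so that $v=1$ is a solution. This corresponds to filling only 63\% of the positions. As $k\to\infty$, we have $J\to1-1/(e-1)\approx0.42$ and $K\to3(1-1/(e-1))\approx1.25$. For large $k$ the composition is regular and rejection chains are supercritical.
\end{example}

The budget in Theorem~\ref{thm:main} must depend on $\eta$. The following statement is a small extension of the nonexistence result of \citet{abh}.

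\begin{proposition}
\label{prop:tight}
Take one group and one class, with $\Pp(\mathbf q=1)>0$. Suppose that the types include a single doctor who ranks two applications and a couple with two applications and one option. Then $\liminf_n\Pp(\Mod(\I)>B)>0$ for every $B$.
\end{proposition}

Both propositions are proved in Appendix~\ref{app:props}.

\subsection{Arbitrary compositions and master lists}

The next bounds concern a single finite market and need no regularity. They permit reductions as well as additions.

\begin{theorem}
\label{thm:general}
Consider $N\ge2$ applicants of arbitrary types, each with at most $k$ applications, and arbitrary capacities. Suppose that each of the $T$ class laws gives every hospital probability at most $\gamma/N$, where $N>k\gamma$. Then
\[
\E\Mod(\I)\le C\sqrt{TN}\,\log N,
\]
where $C$ depends only on $k$ and $\gamma$.
\end{theorem}

\begin{corollary}
\label{cor:master}
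In the setting of Theorem~\ref{thm:general}, suppose that only the hospitals are drawn and that all hospitals use one fixed ranking of the doctors. Then $\E\Mod(\I)\le CT^{1/3}(N\log N)^{2/3}$.
\end{corollary}

See Appendix~\ref{app:general} for the proofs.

\section{Cutoff and counting formulations}
\label{sec:count}

\subsection{Cutoffs}

Given cutoffs $t_h\in\mathbb R\cup\{-\infty\}$, admit each application whose score is at least its hospital's cutoff. Let every applicant take her best admitted option, and let $n_h(t)$ be the number of applications taken at $h$. Put $q'_h(t)=n_h(t)$ if $t_h>-\infty$, and $q'_h(t)=\max\{n_h(t),q_h\}$ otherwise. Define, for raw markets as well,
\[
\Err(\I)=\min_t\sum_h|q'_h(t)-q_h|.
\]

\begin{lemma}
\label{lem:cutoff}
Adding or removing one applicant changes $\Err$ by at most two. In a market, $\Mod(\I)\le\Err(\I)$. If $S$ is a set of applicants whose applications all go to distinct hospitals and $\Err(\I-S)=0$, then $B_{\min}(\I)\le2|S|$.
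\end{lemma}

\begin{proof}
At fixed cutoffs an applicant takes at most two positions and does not affect other choices. This gives the first claim. The matching induced by $t$ is stable under $q'(t)$, because every preferred option contains an application below a cutoff, and that hospital is full with doctors of higher score. For the last claim, keep the cutoffs of $\I-S$ and return the applicants in $S$.
\end{proof}

\subsection{Networks}

A \emph{network} has finite alphabets $X,Y$, applicant nodes, and hospital nodes. Nodes have \emph{slots}, and each side has $m_\tau$ slots of class $\tau$.
\begin{itemize}
\item An applicant slot has an input in $X$. Its output in $Y$ is a function of the inputs at the other slots of its node.
\item The slots of a hospital are ordered. Each has an input in $Y$, and its output in $X$ is a function of the inputs at the \emph{earlier} slots of its node.
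\end{itemize}
A choice of all inputs on one side is a \emph{labelling}. It gives each slot a label $(x,y)$. Its \emph{profile} $c$ records the number $c_\tau(x,y)$ of slots of each class and label. A \emph{wiring} is a uniformly random class-preserving bijection between the slots of the two sides. A \emph{solution} is a pair of labellings that agree across every wire.

Condition a raw market on the unordered set of draws of each class. It becomes a network with $X=Y=\{0,1\}$. The hospital slots are the draws, in order of decreasing score, and a slot of $h$ outputs one exactly when fewer than $q_h$ earlier inputs equal one. Applicant slots output $y_e$. The wiring is uniform because the draws within a class are exchangeable. The \emph{double network} has alphabets $X^2,Y^2$ and applies these rules to each coordinate. Its solutions are the ordered pairs of solutions.

\begin{lemma}
\label{lem:solution}
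Suppose that each applicant has at most $k$ applications. If a pair of labellings disagrees across at most $r$ wires, then $\Err\le kr$.
\end{lemma}

\begin{proof}
Let $t_h$ be the score of the $q_h$th slot of $h$ with input one, or $-\infty$ if there is none. The admitted slots are those with output one. Exactly $q_h$ slots of $h$ have label $(1,1)$ if $t_h>-\infty$, and fewer otherwise. An applicant whose wires all agree takes precisely her applications labelled $(1,1)$. The remaining applicants have at most $kr$ applications.
\end{proof}

\subsection{An exact counting formula}

Let $\pi=(\pi_\tau)$ consist of probability distributions on $X\times Y$, and write $\pi_\tau(x,y)=a_\tau(x)b_\tau(y\mid x)$. Define an experiment $\Pp_\pi$ that labels all nodes independently. Applicant inputs are independent with laws $a_\tau$. Each hospital visits its slots in order, computes the output $x$, and then draws the input from $b_\tau(\cdot\mid x)$. This is possible because outputs depend only on earlier inputs. Let $L$ and $R$ be the resulting applicant and hospital profiles.

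Put $\omega=|X||Y|$ and $\Gamma=\prod_\tau(m_\tau+\omega-1)!/m_\tau!$. Let $d\pi$ be Lebesgue measure in $\omega-1$ coordinates per class.

\begin{lemma}
\label{lem:count}
Let $Z$ count the solutions with profile in a set $\mathcal A$, and let $\G$ be a set of wirings. Then
\begin{equation}
\label{eq:count}
\E[Z\mathbf 1_{\G}]=\Gamma\int\E_\pi\bigl[\mathbf 1\{L=R\in\mathcal A\}\,Q(\G)\bigr]\,d\pi,
\end{equation}
where $Q$ is the uniform law on the wirings that preserve the sampled labels. In particular, $\E Z\le\prod_\tau(m_\tau+1)^{\omega-1}$.
\end{lemma}

\begin{proof}
A pair of labellings with common profile $c$ is a solution with probability $\prod_\tau(\prod_{x,y}c_\tau(x,y)!)/m_\tau!$. Given this event, the wiring has law $Q$. The experiment produces the pair with probability $\prod\pi_\tau(x,y)^{c_\tau(x,y)}$, whose Dirichlet integral is $\prod_\tau(\prod_{x,y}c_\tau(x,y)!)/(m_\tau+\omega-1)!$. Summing over pairs gives \eqref{eq:count}. Finally, $\Gamma\int d\pi=\prod_\tau\binom{m_\tau+\omega-1}{\omega-1}$.
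\end{proof}

The polynomial bound, applied to the double network, drives Theorem~\ref{thm:general}. For Theorem~\ref{thm:main} we evaluate the integral asymptotically. When $\rho(K)>1$, the spread of disturbances becomes an advantage. Removing different small sets of applicants gives nearly uncorrelated chances of finding a solution, once short cycles are set aside.

\section{Conclusion}

In generic large markets with bounded lists, the capacity needed to accommodate couples does not grow with the market, however many couples there are. The proofs use the size of an option only through constant factors. They therefore extend to siblings and other groups of bounded size that apply to distinct institutions.

The results concern random markets and do not settle the worst case questions of \citet{wxb}. They are also existential, and we do not know an efficient way to find the repair when $\rho(K)>1$. It remains open whether a bounded budget suffices under a master list or with lists of growing length, and what the correct order is when $\rho(K)=1$.

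\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Fix a solution $v$ that witnesses regularity, with matrices $J$ and $K$. We work with the raw market until the last step. Positive constants $c,C$ depend only on the composition and may change from line to line.

\paragraph{Preparation.}
For each class add $n$ \emph{dummy} applicants with one application and no option. They always output zero and do not affect $\Err$. Now $m_\tau/n\to\mu_\tau>v_\tau$. Put $\alpha=A(v)$ and $\beta_\tau=v_\tau/\mu_\tau$. Both vectors lie in $(0,1)^T$.

Condition on the unordered draws. Let $d_h$ be the number of slots of $h$. The \emph{shape} of $h$ is its capacity together with the ordered classes of its slots. By Poisson approximation and the law of large numbers, the frequency of each shape and the average $n^{-1}\sum_he^{d_h}$ converge in probability to constants. In the limit, a hospital of group $g$ has independent Poisson numbers of slots, with mean $\mu_\tau/\nu_g$ for each class with $g(\tau)=g$. By passing to almost surely convergent subsequences, we may treat these convergences as deterministic. In particular, $\max_hd_h=O(\log n)$ and all empirical moments of $d_h$ converge.

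Fix a type $\theta_0$ that has an option. To \emph{silence} a set $S$ of applicants of this type is to replace their outputs by zero. By Lemma~\ref{lem:solution}, a solution of the silenced network gives $\Err(\I-S)=0$. In the double network we silence $S$ in the first copy and $S'$ in the second. These sets have bounded size unless stated otherwise.

In either network, let $\Psi_\tau$ and $\Phi_\tau$ be the output laws under $\Pp_\pi$, averaged over the applicant slots and the hospital slots of class $\tau$, respectively. An applicant slot's output is independent of its own input. Hence
\begin{equation}
\label{eq:phi}
\phi_{n,\tau}(x,y):=\frac{\E_\pi(L-R)_\tau(x,y)}{m_\tau}
=a_\tau(x)\Psi_\tau(y)-\Phi_\tau(x)b_\tau(y\mid x).
\end{equation}
As functions on the compact set of parameters $(a,b)$, the maps $\Psi,\Phi,\phi_n$ converge uniformly, together with their derivatives. We write $\Psi,\Phi,\phi$ for the limits when no confusion can arise.

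If $\phi=0$, summing over $y$ gives $a=\Phi(b)$, and then $b_\tau(\cdot\mid x)=\Psi_\tau(a)$ whenever $a_\tau(x)>0$. The other values of $x$ are never output, so their kernels are irrelevant. Thus $\pi=a\otimes b$ with $b=\Psi(a)$ and $a=\Phi(b)$. Call such a $\pi$ an \emph{equilibrium}, and call $\D\Psi\,\D\Phi$ its \emph{linearization}.

In the single network, $\Psi_\tau(1)=V_\tau(\alpha)/\mu_\tau$, and Poisson thinning gives $\Phi_\tau(1)=A_\tau((\mu_\sigma\beta_\sigma)_\sigma)$. These formulas hold for arbitrary input probabilities $\alpha,\beta$. Our choice therefore gives an equilibrium $\pi^*$ whose linearization is similar to $J$. Hospital outputs are decreasing in their inputs, so differentiation in $\beta_\sigma$ also gives
\begin{equation}
\label{eq:russo}
\text{mean number of pivotal class $\sigma$ inputs of a class $\tau$ hospital slot}\ \longrightarrow\ -\mu_\sigma\,\D A(v)_{\tau\sigma}.
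\end{equation}

Since $\det(I-J)\ne0$, some closed ball about $\pi^*$ contains no other equilibrium. Let $Z_S$ count the solutions, with $S$ silenced, whose normalized profile $(c_\tau/m_\tau)_\tau$ lies in this ball. Both $\E Z_S$ and $\E Z_SZ_{S'}$ are given by \eqref{eq:count}.

These integrals \emph{localize}. The \emph{pair counts} of a labelling are the numbers of ordered pairs of distinct slots of a common node with given classes and labels. By Hoeffding's inequality, profiles and pair counts deviate from their means by $\delta n$ with exponentially small probability, for each fixed $\delta>0$. The factor $\Gamma$ is polynomial. By compactness, up to an error $o(1)$ we may restrict \eqref{eq:count} to arbitrarily small neighborhoods of the equilibria whose marginal on each copy is $\pi^*$. There we may drop the restriction on the profile, and assume that profiles and pair counts, divided by $n$, are arbitrarily close to their limits at the equilibrium.

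\paragraph{Equilibria of the double network.}
Let $\pi^=$ be the equilibrium in which the two copies agree and have law $\pi^*$.

\begin{lemma}
\label{lem:equilibria}
If $\rho(K)<1$, then $\pi^=$ is the only equilibrium with both marginals $\pi^*$. If $\rho(K)>1$, there is exactly one more. It has positive entries, and its linearization is similar to a block triangular matrix with diagonal blocks $J,J,M$, where $\rho(M)<1$.
\end{lemma}

\begin{proof}
A law on $\{0,1\}^2$ with prescribed marginals is determined by its correlation. For an applicant slot $e$ of class $\tau$, expand $(y_e-\beta_\tau)/\sqrt{\beta_\tau(1-\beta_\tau)}$ in the orthonormal product basis for inputs with probabilities $\alpha$. Denote the coefficients by $\widehat y_e(F)$, where $F$ ranges over sets of inputs. If input pairs of class $\sigma$ have correlation $z_\sigma$, the output law of class $\tau$ has correlation equal to the limiting average over $e$ of
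\[
\sum_F\widehat y_e(F)^2\prod_{f\in F}z_{\mathrm{class}(f)}.
\]
By Parseval's identity this is a probability generating function. The same holds for hospitals. Applying the hospital map and then the applicant map gives the generating function $G$ of a multitype branching process. The $y$-correlations of an equilibrium with marginals $\pi^*$ determine it and form a fixed point $z\in[-1,1]^T$ of $G$.

For $f$ of class $\sigma$,
\[
\sum_{F\ni f}\widehat y_e(F)^2=\frac{\alpha_\sigma(1-\alpha_\sigma)}{\beta_\tau(1-\beta_\tau)}\,\Pp(x_f\text{ is pivotal for }y_e).
\]
Together with the hospital analogue and \eqref{eq:russo}, this gives $\D G(\mathbf1)=E^{-1}KE$, where $E=\operatorname{diag}(\mu_\tau\beta_\tau(1-\beta_\tau))$. The dummies have constant outputs, so $G(0)>0$ in every coordinate. Hence the process either dies out or its population tends to infinity.

If $\rho(K)<1$, extinction is certain, so $z=G^j(z)\to\mathbf1$. Suppose that $\rho(K)>1$. An irreducible supercritical process survives with positive probability from each type \citep{harris}, so the vector $z^*$ of extinction probabilities lies in $(0,1)^T$. No coordinate of $z$ equals $-1$, because $G(0)>0$. If $z\ne\mathbf1$, some coordinate has modulus below one, and by irreducibility all do. Then $z=G^j(z)\to z^*$. The associated $x$-correlations lie in $[0,1)$, since $\D A(v)_{\tau\tau}<0$ makes each hospital generating function nonconstant. So $z^*$ defines an equilibrium with positive entries.

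In the coordinates given by the two marginals and the correlation, the linearization is block triangular with last block $M=\D G(z^*)$. Convexity along the segment from $z^*$ to $\mathbf1$ gives $M(\mathbf1-z^*)\le\mathbf1-z^*$. Some coordinate is strict, since an affine $G$ cannot be supercritical. As $M$ is irreducible, $\rho(M)<1$.
\end{proof}

\paragraph{Short cycles.}
An \emph{$\ell$-cycle} is a cycle of the wired graph with $\ell$ applicants and $\ell$ hospitals. A $1$-cycle is a double wire. Let $\G_r$ be the event that there is no $\ell$-cycle with $\ell\le r$.

We use the standard cycle count for configuration models \citep{bollobas}. Suppose that slots have finitely many colors, each occurring $\Theta(n)$ times, and that the wiring is uniform within colors. Suppose also that the color counts and pair counts, divided by $n$, converge. On functions of the color, with the inner product weighted by the limiting color counts, define a symmetric operator by
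\[
\langle g,B_Lf\rangle=\lim\frac1n\sum_{e\ne e'\text{ at one applicant}}f(e)g(e').
\]
Define $B_R$ likewise for hospitals. Then the numbers of $\ell$-cycles converge to independent Poisson variables with means $\tr((B_RB_L)^\ell)/(2\ell)$. Indeed, boundedly many disjoint wires are present with probability asymptotic to the product of the reciprocal color counts. Disjoint cycles therefore give the Poisson factorial moments. A union of overlapping cycles has more wires than nodes and contributes $n^{-1}(\log n)^{O(1)}$.

Let $\Lambda_\ell$ be these means when the colors are the classes, and put $\Lambda=\sum_{\ell\le r}\Lambda_\ell$. Then $\Pp(\G_r)\to e^{-\Lambda}$. For a matrix $H$ with $\det(I-H)\ne0$, put
\[
\zeta_r(H)=\frac{\exp\bigl(-\sum_{\ell\le r}\tr(H^\ell)/\ell\bigr)}{|\det(I-H)|}.
\]
This is multiplicative over diagonal blocks. If $\rho(H)<1$, then $\zeta_r(H)\to1$ as $r\to\infty$.

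\paragraph{Positive equilibria.}

\begin{lemma}
\label{lem:interior}
Consider an equilibrium of either network with positive entries and linearization $H$, where $\det(I-H)\ne0$. A sufficiently small neighborhood of it contributes $e^{-\Lambda}\zeta_r(H)+o(1)$ to \eqref{eq:count} with $\G=\G_r$.
\end{lemma}

\begin{proof}
We first evaluate the integral without the factor $Q$. The vector $\Delta=L-R$ is a sum of independent node contributions. It lies in the lattice of integer vectors with zero sum in each class, of dimension $d_0=T(\omega-1)$.

A dummy can show any $x$ with a fixed $y$. For each $\tau$, a positive fraction of the hospitals have some fixed capacity $q$ and exactly $q+1$ slots, all of class $\tau$. Their last slot can output any $x$, and its input can then be varied without changing another label. These outcomes have probabilities bounded below, and their differences generate the lattice. Hence the characteristic function of $\Delta$ has modulus at most $e^{-cn|\vartheta|^2}$ on $[-\pi,\pi]^{d_0}$. Fourier inversion shows that every value has probability at most $Cn^{-d_0/2}$. With Lyapunov's theorem and dominated convergence, it also gives the local central limit theorem.

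Divide the nodes into two halves, sharing the dummies of each class and the hospitals of each shape evenly. The bound on point probabilities holds for each half. Conditioning on one half shows that, for any event $\mathcal E$ determined by that half,
\begin{equation}
\label{eq:half}
\Pp_\pi(\Delta=0,\mathcal E)\le Cn^{-d_0/2}\,\Pp_\pi(\mathcal E).
\end{equation}
If $\Delta=0$, one half deviates from its mean by at least $|\E_\pi\Delta|/2$. Writing $z=\E_\pi\Delta/\sqrt n$, Hoeffding's inequality therefore gives $n^{d_0/2}\Pp_\pi(\Delta=0)\le Ce^{-c|z|^2}$.

Write a tangent vector at $a\otimes b$ as $\dot a\otimes b+a\otimes\dot b+w$, where $w$ has zero marginals. By \eqref{eq:phi}, the derivative of $\phi$ is
\[
(\dot a,\dot b,w)\longmapsto(\dot a-\D\Phi\,\dot b-\Theta w,\ \D\Psi\,\dot a-\dot b,\ -w)
\]
for some linear map $\Theta$. Its determinant has modulus $|\det(I-H)|$. For large $n$, the map $\phi_n$ is thus a uniformly bi-Lipschitz diffeomorphism on a fixed neighborhood, and its image contains a fixed ball about zero. Change variables from $\pi$ to $z$. Since $\Gamma\sim\prod_\tau m_\tau^{\omega-1}$,
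\[
\Gamma\int\Pp_\pi(\Delta=0)\,d\pi=(1+o(1))\int\frac{n^{d_0/2}\,\Pp_\pi(\Delta=0)}{|\det\D\phi_n|}\,dz\longrightarrow\frac1{|\det(I-H)|}.
\]
The limit follows by dominated convergence, because the numerator tends to a Gaussian density in $z$.

It remains to find the limit of $Q(\G_r)$. Apply the cycle count with colors $(\tau,x,y)$ and weights $\mu_\tau a_\tau(x)b_\tau(y)$. The functions of the color split orthogonally as $U_0\oplus U_X\oplus U_Y\oplus U_{XY}$. Within each class these spaces consist, respectively, of constants, centered functions of $x$, centered functions of $y$, and sums of products of the latter two.

For distinct slots $e,e'$ of an applicant, $x_{e'}$ is independent of $(x_e,y_{e'})$. Thus the form of $B_L$ vanishes between $U_X+U_{XY}$ and $U_0+U_X$. Likewise, the form of $B_R$ vanishes between $U_Y+U_{XY}$ and $U_0+U_Y$. It also vanishes on $U_{XY}\times U_{XY}$, because the input of the later hospital slot is independent of the other three values. Consequently,
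\begin{align*}
B_LU_X&\subseteq U_Y,&B_LU_0&\subseteq U_0+U_Y,&B_LU_{XY}&\subseteq U_Y+U_{XY},\\
B_RU_Y&\subseteq U_X,&B_RU_0&\subseteq U_0+U_X,&B_RU_{XY}&\subseteq U_X.
\end{align*}
So $B_RB_L$ is block triangular in the order $U_X,U_0,U_{XY},U_Y$. Its $U_0$ block is the operator for the coloring by classes, and its $U_{XY}$ block is zero.

Differentiate the output law along the input laws $a(1+tf)$ with $f\in U_X$. This identifies $B_L\colon U_X\to U_Y$ with $\D\Psi$. In the same way, $B_R\colon U_Y\to U_X$ is $\D\Phi$. The $U_X$ block is therefore $\D\Phi\,\D\Psi$, and the $U_Y$ block is the adjoint of $\D\Psi\,\D\Phi$. The Poisson means are $\Lambda_\ell+\tr(H^\ell)/\ell$, and
\begin{equation}
\label{eq:Q}
Q(\G_r)\longrightarrow\exp\Bigl(-\Lambda-\sum_{\ell\le r}\tr(H^\ell)/\ell\Bigr).
\end{equation}
By localization we may multiply the two limits.
\end{proof}

\paragraph{The diagonal equilibrium.}
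A value in $\{0,1\}^2$ is \emph{split} if its coordinates differ. A label $(x,y)$ of the double network is split if $x$ or $y$ is split.

\begin{lemma}
\label{lem:diagonal}
Let $s=|S\triangle S'|$, and assume $s=0$ if $\rho(K)<1$. There is a neighborhood $\mathcal U$ of $\pi^=$, depending only on the composition, such that for every $r\ge0$,
\[
\limsup_n\ \Gamma\int_{\mathcal U}\Pp_\pi(L=R\text{ and $L$ has at least $r$ split labels})\,d\pi\le Ce^{-c(s+r)}.
\]
\end{lemma}

\begin{proof}
Let $u$ be the mass of the split labels under $\pi$, summed over classes, and put $\varepsilon=u+s/n$. Near $\pi^=$, a node with $d$ slots outside $S\triangle S'$ has a split label with probability $O(du)$. For a hospital this holds because its first split label has an unsplit $x$, and $a_\tau(x)$ is bounded below for such $x$.

\emph{Step 1: the split coordinates of $\phi_n$ have norm at least $c\varepsilon$.}
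We claim this whenever $\pi$ is close to $\pi^=$, $n$ is large, and $(|S|+|S'|)/n$ is small. Otherwise there is a sequence with $\pi\to\pi^=$, $n\to\infty$, $|S|+|S'|=o(n)$, and $\varepsilon>0$, along which
\begin{equation}
\label{eq:small}
a_\tau(x)\Psi_\tau(y)-\Phi_\tau(x)b_\tau(y\mid x)=o(\varepsilon)\qquad\text{for all split }(x,y).
\end{equation}
Here $\Psi,\Phi$ are the exact laws at size $n$. Put $\xi_\tau=a_\tau(\text{split})$ and $w_\tau=\mu_\tau\Psi_\tau(\text{split})$. At an applicant, a lone split input splits exactly the outputs for which it is pivotal. Two split inputs have probability $O(\varepsilon^2)$. Hence
\begin{equation}
\label{eq:left}
w=\Pi(\alpha)\xi+\iota+o(\varepsilon),
\end{equation}
where $\iota\ge0$ is the contribution of $S\triangle S'$. Each applicant in that set has a split output when all her inputs are $(1,1)$, so $cs/n\le|\iota|\le Cs/n$. In particular, $w=O(\varepsilon)$.

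For unsplit $x$, the numbers $a_\tau(x)$ and $\Phi_\tau(x)$ have the same positive limit. Thus \eqref{eq:small} gives $b_\tau(y\mid x)=\Psi_\tau(y)+o(\varepsilon)$ for split $y$, and
\begin{equation}
\label{eq:u}
u=O(|\xi|+|w|)+o(\varepsilon).
\end{equation}
For split $x$, summing \eqref{eq:small} over $y$ gives $\Phi_\tau(x)=a_\tau(x)+o(\varepsilon)$. It follows that $\Phi_\tau(x)\,|b_\tau(y\mid x)-\Psi_\tau(y)|=o(\varepsilon)$ for every $y$.

Modify the hospital experiment by using $\Psi_\tau$ in place of $b_\tau(\cdot\mid x)$ for split $x$. Couple it with the original until they first differ, and let $p_h$ be the probability that they differ at $h$. The last estimate gives $\sum_hp_h=o(\varepsilon n)$. Also $p_h=O(d_hu)$, because a difference requires a split label. By the Cauchy--Schwarz inequality,
\[
\sum_hd_hp_h\le\Bigl(\sum_hp_h\Bigr)^{1/2}\Bigl(\sum_hd_h^2p_h\Bigr)^{1/2}=o(\varepsilon n).
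\]
The modification therefore changes $\Phi$ by $o(\varepsilon)$.

In the modified experiment, whatever the past, an input of class $\sigma$ is split with probability $w_\sigma/\mu_\sigma+o(\varepsilon)$ and equals $(1,1)$ with probability $\beta_\sigma+o(1)$. Hospitals with two split inputs contribute $O(\varepsilon^2)$ to $\Phi$. By \eqref{eq:russo}, $\xi=-\D A(v)w+o(\varepsilon)$. Substituting in \eqref{eq:left} gives
\[
w=Kw+\iota+o(\varepsilon).
\]
If $\rho(K)>1$, multiply by a positive left Perron vector $p$ to obtain $(\rho(K)-1)\,p\cdot w+p\cdot\iota=o(\varepsilon)$. If $\rho(K)<1$, then $\iota=0$ and $I-K$ is invertible. In both cases $w$ and $\iota$ are $o(\varepsilon)$. So are $\xi$, $s/n$, and, by \eqref{eq:u}, $u$. This contradicts $\varepsilon=u+s/n$.

\emph{Step 2: a pointwise bound.}
Let $\Delta^{(1)}$ be the marginal of $\Delta=L-R$ on the first copy. Near $\pi^=$, the unsplit outcomes of the nodes used in Lemma~\ref{lem:interior} generate its lattice and have probabilities bounded below. Hence \eqref{eq:half} holds with $d_0=3T$. The event in the lemma implies each of the following three statements.

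First, in one half $\Delta^{(1)}$ deviates from its mean by at least $|\E_\pi\Delta^{(1)}|/2$. This has probability at most $C\exp(-c|\E_\pi\Delta^{(1)}|^2/n)$.

Second, by Step~1, in one half a split coordinate deviates from its mean by at least $c\varepsilon n$. For $|\vartheta|\le1/2$, the logarithm of the moment generating function of that centered coordinate is at most
\[
C\vartheta^2\Bigl(s+u\sum_{\text{nodes}}d^3e^{d/2}\Bigr)\le C\vartheta^2\varepsilon n.
\]
So this has probability at most $Ce^{-c\varepsilon n}$.

Third, in one half the applicants have at least $r/2$ split labels. By the exponential Markov inequality, this has probability at most $2e^{C\varepsilon n-r/2}$.

Apply \eqref{eq:half} to each statement. A geometric mean of the three bounds, with a small weight on the third, shows that the integrand is at most
\[
Cn^{-3T/2}\exp\bigl(-c|\E_\pi\Delta^{(1)}|^2/n-c(nu+s+r)\bigr).
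\]

\emph{Step 3: integration.}
Use as coordinates the marginal $\pi^{(1)}$ on the first copy and the $12T$ masses of split labels. The first copy of the experiment can be coupled with the single experiment at $\pi^{(1)}$, with $S$ silenced, so that a node differs with probability $O(du)$. With $\phi_n$ now referring to that single network,
\[
|\E_\pi\Delta^{(1)}|^2/n\ge cn|\phi_n(\pi^{(1)})|^2-Cnu^2.
\]
For small $\mathcal U$, the last term is absorbed by the term $cnu$ in the exponent. Since $\phi_n$ is uniformly bi-Lipschitz near $\pi^*$, integration over $\pi^{(1)}$ gives $O(n^{-3T/2})$. Integration over the split masses gives $O(n^{-12T})$. As $\Gamma=O(n^{15T})$, the powers of $n$ cancel.
\end{proof}

\paragraph{Markets without short cycles.}

\begin{lemma}
\label{lem:girth}
For every $\eta>0$ there are $r\ge1$, $s_0\ge0$, and $f_0>0$ with the following property. Conditional on $\G_r$, with probability at least $1-\eta-o(1)$, a fraction at least $f_0$ of the sets $S$ of $s_0$ applicants of type $\theta_0$ satisfy $\Err(\I-S)=0$.
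\end{lemma}

\begin{proof}
Suppose that $\rho(K)>1$. Let $\bar Z$ be the average of $Z_S$ over these sets. Lemma~\ref{lem:interior} gives $\E[\bar Z\mid\G_r]\to\zeta_r(J)$. All but a fraction $o(1)$ of the pairs $S,S'$ are disjoint. Lemmas~\ref{lem:equilibria}--\ref{lem:diagonal} show that $\E Z_SZ_{S'}=O(1)$ for all pairs and that
\[
\limsup_n\E[\bar Z^2\mid\G_r]\le\zeta_r(J)^2\,\zeta_r(M)+Ce^{\Lambda}e^{-2cs_0}.
\]
Choose $r$ so that $\zeta_r(M)\le1+\eta/16$. Then choose $s_0$ so that the last term is at most $\eta\zeta_r(J)^2/16$. By Chebyshev's inequality, $\bar Z\ge\zeta_r(J)/2$ with conditional probability at least $1-\eta/2-o(1)$. By Markov's inequality, the average of $Z_S^2$ is at most some constant $C'$ with conditional probability at least $1-\eta/2$. On both events, the Cauchy--Schwarz inequality gives $Z_S>0$ for a fraction at least $\zeta_r(J)^2/(4C')$ of the sets.

Suppose that $\rho(K)<1$. Take $s_0=0$ and $Z=Z_\varnothing$. Since $|J|\le K$ entrywise, $\rho(J)<1$. Compare two distinct solutions. If they differ in the output of a slot, they differ in the input of another slot of the same node. Following these differences gives an infinite nonbacktracking walk, so the wires on which they differ contain a cycle. On $\G_r$ there are more than $r$ such wires.

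By Lemma~\ref{lem:equilibria}, only $\pi^=$ contributes to $\E[Z(Z-1)\mathbf1_{\G_r}]$. After localization, the unsplit slots have the limiting color counts and pair counts of the single network at $\pi^*$. Considering only cycles on those slots, the computation of \eqref{eq:Q} gives $Q(\G_r)\le Ce^{-\Lambda}+o(1)$. Here $C$ is independent of $r$, because $\sum_\ell|\tr J^\ell|/\ell<\infty$. Lemma~\ref{lem:diagonal} now gives $\limsup_n\E[Z(Z-1)\mid\G_r]\le Ce^{-cr}$. Since $\mathbf1\{Z\ge1\}\ge Z-Z(Z-1)$,
\[
\liminf_n\Pp(Z\ge1\mid\G_r)\ge\zeta_r(J)-Ce^{-cr}.
\]
The right side exceeds $1-\eta$ for large $r$.
\end{proof}

\paragraph{Removing the short cycles.}
We no longer condition on the draws. Fix $\eta$ and the constants of Lemma~\ref{lem:girth}, and call a cycle \emph{short} if it has at most $r$ applicants. Call a raw market \emph{bad} if it has no short cycle but fails the conclusion of that lemma. This has probability at most $(\eta+o(1))e^{-\Lambda}$. The same bound holds after deleting a fixed set of boundedly many applicants, since the composition is unchanged. By symmetry within types, it is uniform over such sets.

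Let $p_{\theta\ell}(\I)$ be the expected number of $\ell$-cycles created by adding a new applicant of type $\theta$ to a given raw market $\I$. It can only decrease when applicants are removed. It is a linear combination, with coefficients of order $n^{-2}$, of the numbers of paths that have $\ell-1$ applicants and join given hospital groups. These numbers have means asymptotic to constant multiples of $n$ and variances $O(n)$. Hence $np_{\theta\ell}(\I)$ converges in mean square to a constant $\bar p_{\theta\ell}$. Cycle counts have bounded second moments, so their means converge to $\Lambda_\ell$. Counting cycles with a marked applicant gives
\[
\sum_\theta\lambda_\theta\bar p_{\theta\ell}=\ell\Lambda_\ell.
\]

For a large constant $j_0$, the following event $\mathcal T$ has probability at least $1-\eta-o(1)$. There are at most $j_0$ short cycles; applicants on different short cycles are distinct and share no hospital; $np_{\theta\ell}(\I)\le\bar p_{\theta\ell}+o(1)$ for all $\theta$ and $\ell\le r$; and every hospital has $O(\log n)$ applications. The second property holds because a connected subgraph of bounded size with two cycles appears with probability $O(1/n)$.

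On $\mathcal T$, select one applicant uniformly from each short cycle, and let $W$ be the selected set. Then $\I-W$ has no short cycle. Fix a set $W_0$ of $j\le j_0$ applicants and condition on $\I-W_0$. For $\mathcal T$ and $W=W_0$ to occur, each member of $W_0$ must close a short cycle in $\I-W_0$ and be selected from it. Their draws are independent, so the conditional probability is at most
\[
\prod_{i\in W_0}\frac1n\Bigl(\sum_{\ell\le r}\frac{\bar p_{\theta(i)\ell}}{\ell}+o(1)\Bigr).
\]
The sum of these products over all $W_0$ of size $j$ is at most $\Lambda^j/j!+o(1)$. Therefore
\[
\Pp(\mathcal T,\ \I-W\text{ is bad})\le(\eta+o(1))\,e^{-\Lambda}\sum_{j\le j_0}\frac{\Lambda^j}{j!}+o(1)\le\eta+o(1).
\]

\paragraph{The capacity changes.}
With probability at least $1-2\eta-o(1)$, the event $\mathcal T$ holds and a fraction $f_0$ of the sets $S$ satisfy $\Err(\I-W-S)=0$. Hospitals have $O(\log n)$ applications. Hence, for all but a fraction $o(1)$ of the sets $S$, no two applicants in $S\cup W$ share a hospital. Choose $S$ with both properties.

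The market is the raw market conditioned on $\G_1$. This event has limiting probability $e^{-\Lambda_1}>0$, which does not depend on $\eta$. Lemma~\ref{lem:cutoff} thus gives $B_{\min}\le2(s_0+j_0)$ with probability at least $1-2\eta e^{\Lambda_1}-o(1)$. As $\eta$ is arbitrary, the first assertion follows.

With high probability, linearly many hospitals receive no application. For each added position, remove one position from a different such hospital. Stability is unaffected, which proves the second assertion. \qed

\subsection{Proofs of Propositions~\ref{prop:generic} and~\ref{prop:tight}}
\label{app:props}

\paragraph{Genericity.}
The maps $V$ and $\Pi$ are polynomial. The map $A$ is real analytic, because $\sum_j\Pp(\mathbf q_g>j)e^{-t}t^j/j!$ is an entire function of $t$.

For (i), let $V,\Pi$ refer to the unscaled mix. Then $V>0$ on $(0,1]$. The function $zV(A(v))-v$ is positive at zero and negative for large $v$, so it has a positive root. Each $v>0$ is a root for exactly one factor, $z(v)=v/V(A(v))$. The corresponding values of $J$ and $K$ are analytic in $v$ and tend to zero as $v\to0$. Each therefore equals one for at most countably many $v$. Every factor $z$ outside the image of those points gives a regular composition.

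For (ii), fix the intensities of all types except the single doctors with one application. Let $z\in(0,\infty)^T$ list the intensities of the latter. Then $V=z+V_0$, and the functions $V_0,J,K$ do not depend on $z$. Brouwer's theorem gives a solution $v\ge z$ of $v=V(A(v))$. The singles with two applications make every entry of $\Pi$ positive. Since $\D A\le0$ has a negative diagonal, $K$ is positive and hence irreducible.

The analytic function $\det(I-J(v))\det(I-K(v))$ tends to one along $v=t\mathbf1$ as $t\to\infty$, because $\D A(t\mathbf1)\to0$ by bounded convergence. Its zero set is therefore null. So is the image of that set under the smooth map $v\mapsto v-V_0(A(v))$. For $z$ outside this image, both determinants are nonzero at every solution. As $\rho(K)$ is an eigenvalue of $K$, the composition is regular. Fubini's theorem completes the proof. \qed

\paragraph{Tightness.}
We use the standard unsolvable market that also underlies the lower bound of \citet{wxb}. Two hospitals $h,h'$ have capacity one. A couple $(a,b)$ lists only $(h,h')$, and a single doctor $i$ ranks $h$ above $h'$. Hospital $h$ prefers $a$ to $i$, and $h'$ prefers $i$ to $b$. If the couple is matched, $i$ blocks with $h'$. Otherwise stability places $i$ at $h$, and the couple blocks.

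Count the copies in which $h$ and $h'$ receive no other application. The number of choices of the two hospitals and the two applicants is asymptotic to a positive multiple of $n^4$. Each choice succeeds with probability asymptotic to a positive multiple of $n^{-4}$. Distinct copies are disjoint, and the probabilities for a fixed number of disjoint choices factor asymptotically. The count therefore converges to a Poisson variable with positive mean. Each copy forces a capacity change at one of its own hospitals. \qed

\subsection{Proofs of Theorem~\ref{thm:general} and Corollary~\ref{cor:master}}
\label{app:general}

Constants now depend only on $k$ and $\gamma$. Discard unused classes, and let $m\le kN$ be the number of applications. The expected number of applicants who redraw is at most $k^2\gamma$. By Lemma~\ref{lem:cutoff}, it suffices to bound $\E\Err$ in the raw market.

Some hospital receives $d$ or more applications with probability at most $\binom md(\gamma/N)^{d-1}$. Choose $d=O(\log N)$, with $d\ge k$, so that this is at most $1/2$. Condition on unordered draws for which every hospital has at most $d$ slots, and put $r=3Td$.

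\paragraph{Nearly equal profiles.}
We show that some parameter $\pi$ satisfies
\begin{equation}
\label{eq:near}
\Pp_\pi(\|L-R\|_1\le2r)\ge\tfrac12(4m^2+1)^{-3T}.
\end{equation}
The experiment is described by the $3T$ numbers $a_\tau(1)$, $b_\tau(1\mid0)$, and $b_\tau(1\mid1)$. Restrict them to the grid of mesh $1/(4m^2)$ in $[0,1]$. Couple all these experiments by giving each of the $2m$ slots a uniform random number. Its input is one when this number lies below the relevant parameter.

With probability at least $1/2$, no two of the numbers lie in the same grid interval. One grid step then changes the labels of at most one node, and so changes $L-R$ by at most $2d$ in $\ell_1$. Interpolate $L$ and $R$ multilinearly on the grid cells. Consider the continuous map
\[
a_\tau(1)\mapsto a_\tau(1)+\sum_y(R-L)_\tau(1,y),\qquad
b_\tau(1\mid x)\mapsto b_\tau(1\mid x)+(L-R)_\tau(x,1),
\]
with each coordinate truncated to $[0,1]$. By Brouwer's theorem it has a fixed point.

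The first increment is nonnegative when $a_\tau(1)=0$ and nonpositive when $a_\tau(1)=1$. It therefore vanishes at the fixed point, so $L$ and $R$ have the same $x$-marginals. The second increment is then $L_\tau(x,1)\ge0$ if $b_\tau(1\mid x)=0$, and $-L_\tau(x,0)\le0$ if $b_\tau(1\mid x)=1$. It vanishes too, and $L=R$. Every vertex of a cell containing the fixed point has $\|L-R\|_1\le3T\cdot2d=2r$. Averaging over the grid points gives \eqref{eq:near}.

\paragraph{Two moments.}
Let $Z$ count the pairs of labellings that disagree across at most $r$ wires. Take a pair with profiles $c,c'$ such that $\|c-c'\|_1\le2r$, and let $c''$ be their coordinatewise minimum. Its total in class $\tau$ is $m_\tau-r_\tau$, where $\sum_\tau r_\tau\le r$. Fix slots with profile $c''$ on each side, and consider the wirings that preserve their labels. This shows that the pair is counted with probability at least
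\[
p=\prod_\tau\frac{\prod_{x,y}c''_\tau(x,y)!}{m_\tau!}.
\]
The experiment produces the pair with probability at most $\prod\pi_\tau(x,y)^{c''_\tau(x,y)}$. Multinomial probabilities are at most one, so this is at most $\prod_\tau(\prod_{x,y}c''_\tau(x,y)!)/(m_\tau-r_\tau)!\le m^rp$. Summing over pairs and using \eqref{eq:near} gives
\[
\E Z\ge\tfrac12m^{-r}(4m^2+1)^{-3T}.
\]

Every counted pair becomes a solution, with the same inputs, if the outputs at both ends of each disagreeing wire are replaced by suitable constants. At most $(2m+1)^{2r}$ networks arise by such replacements. Lemma~\ref{lem:count}, applied to the double of each, bounds the second moment of its number of solutions by $(m+1)^{15T}$. Hence $\E Z^2\le(2m+1)^{4r}(m+1)^{15T}$. Now use $\Pp(Z>0)\ge(\E Z)^2/\E Z^2$ and Lemma~\ref{lem:solution}, and remove the conditioning. We obtain
\[
\Pp(\Err\le kr)\ge\exp(-CT\log^2N).
\]

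\paragraph{Concentration.}
The draws of the $N$ applicants are independent, and changing those of one applicant changes $\Err$ by at most four. The bounded differences inequality \citep{mcdiarmid} gives $\Pp(\Err\le\E\Err-t)\le\exp(-t^2/(8N))$ for $t\ge0$. Comparing the two bounds yields
\[
\E\Err\le kr+C\sqrt{TN}\log N.
\]
Since $r=O(T\log N)$ and $T\le kN$, Theorem~\ref{thm:general} follows. \qed

\paragraph{Master lists.}
Sort the applications by the master list, and cut them into $T_1$ consecutive tiers of size at most $\lceil m/T_1\rceil$. Give each application a new independent score, uniform on an interval assigned to its tier, with the intervals disjoint and in the order of the tiers. The new raw market has at most $TT_1$ classes, so its expected error is at most $C\sqrt{TT_1N}\log N$.

Remove every applicant who applies twice to one hospital, or who has an application that shares both its tier and its hospital with another. The expected number removed is $O(1+N/T_1)$. For the remaining applicants, the new scores induce the priorities of the master list, and $\Err$ depends on scores only through priorities. Lemma~\ref{lem:cutoff} gives
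\[
\E\Mod(\I)\le C\bigl(1+N/T_1+\sqrt{TT_1N}\log N\bigr).
\]
If $T\log^2N\le N$, take $T_1=\lceil(N/(T\log^2N))^{1/3}\rceil$. Otherwise the claim follows from $\Mod(\I)\le2N$. \qed

\begin{thebibliography}{99}\small

\bibitem[Adachi(2000)]{adachi} Adachi, H., 2000. On a characterization of stable matchings. Economics Letters 68, 43--49.

\bibitem[Arnosti(2022)]{arnosti} Arnosti, N., 2022. A continuum model of stable matching with finite capacities. arXiv:2205.12881.

\bibitem[Ashlagi et al.(2014)]{abh} Ashlagi, I., Braverman, M., Hassidim, A., 2014. Stability in large matching markets with complementarities. Operations Research 62, 713--732.

\bibitem[Azevedo and Hatfield(2018)]{ah} Azevedo, E.M., Hatfield, J.W., 2018. Existence of equilibrium in large matching markets with complementarities. Working paper.

\bibitem[Azevedo and Leshno(2016)]{al} Azevedo, E.M., Leshno, J.D., 2016. A supply and demand framework for two-sided matching markets. Journal of Political Economy 124, 1235--1268.

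\bibitem[Bollob\'as(1980)]{bollobas} Bollob\'as, B., 1980. A probabilistic proof of an asymptotic formula for the number of labelled regular graphs. European Journal of Combinatorics 1, 311--316.

\bibitem[Che et al.(2019)]{ckk} Che, Y.-K., Kim, J., Kojima, F., 2019. Stable matching in large economies. Econometrica 87, 65--110.

\bibitem[Cooley et al.(2021)]{clr} Cooley, O., Lee, J., Ravelomanana, J.B., 2021. Warning Propagation: stability and subcriticality. arXiv:2111.15577.

\bibitem[Cs\'aji(2026)]{csaji} Cs\'aji, G., 2026. Finding integral stable matchings is PPAD-complete: unimodular hypergraphs, network $b$-matchings, and kernels in perfect graphs. arXiv:2611.28976.

\bibitem[Cs\'aji et al.(2023)]{cmmt} Cs\'aji, G., Manlove, D., McBride, I., Trimble, J., 2023. Couples can be tractable: new algorithms and hardness results for the Hospitals/Residents problem with Couples. arXiv:2311.00405.

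\bibitem[Derrida and Pomeau(1986)]{dp} Derrida, B., Pomeau, Y., 1986. Random networks of automata: a simple annealed approximation. Europhysics Letters 1, 45--49.

\bibitem[Fleiner(2003)]{fleiner} Fleiner, T., 2003. A fixed-point approach to stable matchings and some applications. Mathematics of Operations Research 28, 103--126.

\bibitem[Frieze(1990)]{frieze} Frieze, A.M., 1990. On the independence number of random graphs. Discrete Mathematics 81, 171--175.

\bibitem[Harris(1963)]{harris} Harris, T.E., 1963. The Theory of Branching Processes. Springer.

\bibitem[Janson(1995)]{janson} Janson, S., 1995. Random regular graphs: asymptotic distributions and contiguity. Combinatorics, Probability and Computing 4, 369--405.

\bibitem[Kojima et al.(2013)]{kpr} Kojima, F., Pathak, P.A., Roth, A.E., 2013. Matching with couples: stability and incentives in large markets. Quarterly Journal of Economics 128, 1585--1632.

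\bibitem[Marcus et al.(2026)]{mtbd} Marcus, S., Turner, A.M., Bunin, G., Derrida, B., 2026. Fixed points of Boolean networks with sparse connections. arXiv:2603.01008.

\bibitem[McDiarmid(1989)]{mcdiarmid} McDiarmid, C., 1989. On the method of bounded differences. In: Surveys in Combinatorics. Cambridge University Press, 148--188.

\bibitem[Nguyen and Vohra(2018)]{nv} Nguyen, T., Vohra, R., 2018. Near-feasible stable matchings with couples. American Economic Review 108, 3154--3169.

\bibitem[Pittel(1989)]{pittel} Pittel, B., 1989. The average number of stable matchings. SIAM Journal on Discrete Mathematics 2, 530--549.

\bibitem[Robinson and Wormald(1992)]{rw} Robinson, R.W., Wormald, N.C., 1992. Almost all cubic graphs are Hamiltonian. Random Structures and Algorithms 3, 117--125.

\bibitem[Ronn(1990)]{ronn} Ronn, E., 1990. NP-complete stable matching problems. Journal of Algorithms 11, 285--304.

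\bibitem[Roth(1984)]{roth} Roth, A.E., 1984. The evolution of the labor market for medical interns and residents: a case study in game theory. Journal of Political Economy 92, 991--1016.

\bibitem[Roth and Peranson(1999)]{rp} Roth, A.E., Peranson, E., 1999. The redesign of the matching market for American physicians: some engineering aspects of economic design. American Economic Review 89, 748--780.

\bibitem[Wu et al.(2026)]{wxb} Wu, Z., Xu, G., Bir\'o, P., 2026. Capacity modification for matching with couples: an integer programming and computational study. arXiv:2610.32793.

\end{thebibliography}
\end{document}
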